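\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TTP}{\mathbf{TT}_{\mathbb{P}}}
\newcommand{\True}{\mathsf{tt}}
\newcommand{\False}{\mathsf{ff}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\ce}{\mathsf{e}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{When can unfolding be automated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several proof assistants let users declare which definitions a conversion check may unfold. We ask
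whether a kernel could do as well without being told. For second-order definitions, keeping up with
the best annotation is equivalent to circuit satisfiability, with one input per definition.
Polynomial overhead is therefore possible if and only if $\mathrm{P}=\mathrm{NP}$, and under the
strong exponential time hypothesis, trying every annotation is optimal. For guarded first-order
definitions, recursive or not, we give a checker that is within a polynomial of every possible
choice of unfoldings. Without guardedness there is no checker at all: equality by unfolding is
undecidable for a fixed program consisting of three first-order definitions.
\end{abstract}

\maketitle

\section{Introduction}

A type checker that meets an equation $f\,s=f\,t$ has a choice. It can compare $s$ with $t$, or it
can replace $f$ by its definition. Either move may finish the job at once, and either may start a
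computation too large to complete. There are two responses to this difficulty.

\begin{itemize}
\item \emph{Let the user choose.} In the controlled unfolding of Gratzer, Sterling, Angiuli, Coquand
and Birkedal~\cite{GSACB}, each declaration lists the definitions that may be unfolded while it is
checked. Agda's \texttt{opaque} blocks follow this design.

\item \emph{Let the kernel choose.} Lean orders unfoldings by a notion of height~\cite{Car}, glued
evaluation postpones them for as long as it can~\cite{Kov}, and the checker of Courant and
Leroy~\cite{CL} explores the alternatives concurrently.
\end{itemize}

Annotations have uses that no kernel can take over, such as enforcing abstraction. But they are also
written to make checking feasible, and here it is not clear that they are needed. If an equation is
easy to check once the right definitions are unfolded, could a better kernel check it almost as
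quickly without the annotation?

Worst-case bounds do not answer this question. Conversion is non-elementary already for simple
types~\cite{Sta79}, but the equations we are asking about are, by assumption, easy for someone who
knows what to unfold. We therefore borrow the notion of \emph{automatability} from proof
complexity~\cite{BPR}, and measure a kernel on each equation against the best annotation for that
equation.

\subsection{Contributions}

We show that the answer depends on the form of the definitions, and we locate the boundaries.

For non-recursive definitions of order two or more, we determine the price of omitting annotations
exactly (Theorem~\ref{thm:sat}). A kernel can check every equation over $N$ definitions in time
$c^N$ times a polynomial in the cost of the best annotation if and only if circuit satisfiability
on $n$ inputs can be decided in time $c^n$ times a polynomial. The lower bound applies to every
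algorithm, whatever it does with the definitions. Under the strong exponential time hypothesis, it
follows that exhaustive search over annotations is optimal, and that no other language of hints can
match controlled unfolding with substantially fewer bits (Corollary~\ref{cor:sat}).

For first-order definitions that are guarded, annotations give at most a polynomial speedup
(Theorem~\ref{thm:optimal}). Our checker accepts every true equation in time polynomial in the size
of the input and of the smallest common unfolding of the two sides. It thus competes even with
annotations that treat each occurrence of a definition separately, and it allows recursion.

For first-order definitions that are not guarded, equality by unfolding is undecidable
(Theorem~\ref{thm:undecidable}). Three definitions with two parameters each suffice, and they use
no pattern matching, arithmetic or higher-order functions.

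We do not settle whether equality of guarded recursive first-order definitions is decidable: our
checker may diverge on a false equation. A decision procedure would solve a long-standing case of
the word problem for one-relation monoids (Remark~\ref{rem:adian}).

\subsection{Outline}

Section~\ref{sec:examples} illustrates the three situations. Section~\ref{sec:cost} defines the
cost of an annotation and relates our calculus to that of~\cite{GSACB}. Sections~\ref{sec:second},
\ref{sec:first} and~\ref{sec:unguarded} prove the three theorems, and Section~\ref{sec:related}
discusses related work.

\section{Unfolding by example}\label{sec:examples}

Throughout this section $o$ is a base type with postulated elements $\ca,\cb,\ce$.

\subsection{Two ways to prove one equation}

Consider the following definitions and goal:
\[
f\,z := \ce, \qquad g\,z := \ce, \qquad f\,(g\,\ca) = f\,(g\,\cb).
\]
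Unfolding $f$ proves the goal without looking at $g$, and unfolding $g$ proves it without looking
at $f$. So there is no least annotation. Now replace one of the two bodies by a long computation
that eventually returns $z$. The goal remains true and one annotation remains cheap, but the other
becomes useless.

A kernel can resolve this particular choice in advance. Whether a first-order definition discards
a parameter is a property of the definition alone, and it can be computed without any unfolding.
We shall see that, for guarded first-order definitions, no other choice has to be made.

\subsection{Choices that depend on arguments}

The picture changes when parameters may be functions. The definition $h\,w\,z := w\,\ce\,z$
discards $z$ when $w$ is $\lambda x\,y.\,x$, and returns $z$ when $w$ is $\lambda x\,y.\,y$. A
composite discards its argument as soon as one of its factors does. With $n$ further definitions we
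can form a composite of $2^n$ factors, one for each vector of Boolean arguments, and an annotation
can point to a factor that discards. Finding such a factor without help is a search problem.

\subsection{Choices created by recursion}

Finally, consider the unguarded definition
\[
\sw(x,y) := \sw(y,x).
\]
An equation $\sw(s,t)=\sw(s',t')$ can be proved by matching the arguments in order or crosswise.
This lets one equation express the disjunction of two others. Recursion can then describe an
infinite disjunction, of which a finite sequence of unfoldings must select one member.

\section{The cost of an annotation}\label{sec:cost}

\subsection{A simply typed core}

We use simple types over one base type $o$. The \emph{order} of $o$ is $0$, and the order of
$A\to B$ is $\max(\operatorname{ord}A+1,\operatorname{ord}B)$.

\begin{definition}
A \emph{signature} is a finite list of declarations, each of which is
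\begin{itemize}
\item a \emph{postulate} $c:o\to\dots\to o$ (with zero or more arguments),
\item a \emph{controlled definition} $x:A:=M$, or
\item an \emph{abbreviation} $y:A:=M$.
\end{itemize}
Each body $M$ is a closed $\beta$-normal term of type $A$ that mentions only earlier names. An
\emph{instance} $I$ consists of a signature and two closed $\beta$-normal terms of type $o$ over it.
We write $|I|$ for its size and $N$ for its number of controlled definitions. Its \emph{order} is
the largest order of the type of a declared name.
\end{definition}

An \emph{annotation} is a set $S$ of controlled definitions. By \emph{$S$-reduction} we mean
$\beta$-reduction together with the unfolding of abbreviations and of members of $S$. As usual for
simple types with non-recursive definitions, it is confluent and terminating.

\begin{definition}
An annotation $S$ \emph{succeeds} on $I$ if the two terms of $I$ have the same $S$-normal form. Its
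\emph{cost} is the total size, ignoring type labels, of all terms in their two leftmost-outermost
$S$-reduction sequences. The instance is \emph{valid} if the annotation containing all controlled
definitions succeeds. For valid $I$, we write $\opt(I)$ for the least cost of a successful
annotation.
\end{definition}

If any annotation succeeds then the instance is valid, by confluence. Our cost is that of a naive
lazy evaluator with no sharing. This makes the lower bounds stronger, since a kernel that keeps up
with a cheaper measure also keeps up with ours.

\begin{definition}
A \emph{checker} is an algorithm that decides validity. It has \emph{overhead} $c^N$ if it accepts
every valid instance $I$ in time $c^N\cdot(|I|+\opt(I))^{O(1)}$. Overhead $1^N$ is called
\emph{polynomial}.
\end{definition}

A checker receives no annotation, need not produce one, and may take as long as it likes to reject.

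\subsection{Relation to controlled unfolding}

The core calculus $\TTP$ of~\cite{GSACB} represents a definition $x:A:=M$ by a proposition symbol
$\Upsilon_x$ and a constant of the extension type $\{A\mid\Upsilon_x\hookrightarrow M\}$. The
constant computes to $M$ whenever $\Upsilon_x$ is assumed. For an abbreviation with no dependencies,
$\Upsilon_x$ is $\top$. Simply typed bodies are well typed without any unfolding, so each of our
signatures gives a signature of $\TTP$, after postulating $o$.

\begin{proposition}\label{prop:ttp}
Let $M,M'$ be the terms of an instance $I$. If $S$ succeeds on $I$, then $M$ and $M'$ are
definitionally equal in $\TTP$ under the assumption $\bigwedge_{x\in S}\Upsilon_x$. If $I$ is
invalid, then they are not definitionally equal under any assumption of proposition symbols.
\end{proposition}

\begin{proof}
Each step of $S$-reduction is an instance of the $\beta$-rule or of the boundary rule for extension
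types. For the second claim, interpret $\TTP$ in sets with every proposition symbol true, so that
$\{p\}\,A$ denotes $A$ and extension types denote singletons. Interpret $o$ as the set of closed
first-order terms built from the postulates. A closed term of type $o$ then denotes its fully
unfolded normal form, so $M$ and $M'$ have different denotations.
\end{proof}

Consequently, the lower bounds below apply to any procedure that type checks programs in the
language of~\cite{GSACB} with their annotations omitted.

\section{Second-order definitions}\label{sec:second}

\subsection{From circuits to equations}

Let $C$ be a Boolean circuit with wires $w_1,\dots,w_m$. The first $n\geq1$ wires are its inputs and
the last is its output. We may assume that for $n<j\leq m$ the wire $w_j$ is the \textsc{nand} of
$w_{l(j)}$ and $w_{r(j)}$, where $l(j),r(j)<j$.

Put $B=o\to o\to o$. We identify the bits $1$ and $0$ with the terms $\True=\lambda x\,y.\,x$ and
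$\False=\lambda x\,y.\,y$ of type $B$.

\begin{construction}\label{con:circuit}
The signature of the instance $I_C$ has postulates $\ca,\cb:o$, abbreviations $H_j:B^j\to o\to o$
for $0\leq j\leq m$, and controlled definitions $X_i:B^{i-1}\to o\to o$ for $1\leq i\leq n$. Here
$B^j\to A$ is the curried type with $j$ arguments of type $B$. The bodies are as follows, with
$\vec w$ a list of variables of the appropriate length:
\begin{align*}
H_m\,\vec w\,z &:= w_m\,\ca\,z,\\
H_{j-1}\,\vec w\,z &:= w_{l(j)}\,\bigl(w_{r(j)}\,(H_j\,\vec w\,\False\,z)\,(H_j\,\vec w\,\True\,z)\bigr)\,
   (H_j\,\vec w\,\True\,z) && (n<j\leq m),\\
X_i\,\vec w\,z &:= H_i\,\vec w\,\True\,z && (1\leq i\leq n),\\
H_{i-1}\,\vec w\,z &:= X_i\,\vec w\,(H_i\,\vec w\,\False\,z) && (1\leq i\leq n).
\end{align*}
They are declared in the order $H_m,\dots,H_n,X_n,H_{n-1},\dots,X_1,H_0$. The two terms of $I_C$
are $H_0\,\ca$ and $H_0\,\cb$.
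\end{construction}

The instance $I_C$ has order two and exactly $n$ controlled definitions, and it is computable from
$C$ in polynomial time.

\begin{lemma}\label{lem:valid}
The instance $I_C$ is valid if and only if $C$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\tau\in\{0,1\}^j$. If $j\geq n$, call $\tau$ \emph{accepting} when giving the first $j$ wires
the values $\tau$, and evaluating the remaining gates, yields the output $1$. If $j<n$, call $\tau$
accepting when $\tau1$ or $\tau0$ is accepting. We claim that, with everything unfolded,
$H_j\,\tau\,z$ has normal form $\ca$ if $\tau$ is accepting, and $z$ otherwise.

We use downward induction on $j$. The case $j=m$ is immediate. If $n<j\leq m$, then
$H_{j-1}\,\tau\,z$ reduces to $H_j\,\tau\,v\,z$, where $v$ is the \textsc{nand} of $\tau_{l(j)}$ and
$\tau_{r(j)}$. If $1\leq i\leq n$, then $H_{i-1}\,\tau\,z$ reduces to
$H_i\,\tau\,\True\,(H_i\,\tau\,\False\,z)$. This has normal form $\ca$ if $\tau1$ or $\tau0$ is
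accepting, and $z$ otherwise. The claim follows.

Thus $H_0\,\ca$ has normal form $\ca$, while $H_0\,\cb$ has normal form $\ca$ if $C$ is satisfiable
and $\cb$ if it is not.
\end{proof}

\begin{lemma}\label{lem:cheap}
If $\sigma\in\{0,1\}^n$ satisfies $C$, then $S_\sigma=\{X_i\mid\sigma_i=1\}$ succeeds on $I_C$ with
cost $O(m^4)$.
\end{lemma}

\begin{proof}
Extend $\sigma$ to the values of all $m$ wires, and write $\sigma^j$ for the first $j$ values. Let
$t_0$ be $\ca$ or $\cb$. We show that the leftmost-outermost reduction of $H_0\,t_0$ passes through
terms
\[
K_j[\,H_j\,\sigma^j\,t_j\,]\qquad(0\leq j\leq m),
\]
where $K_j$ is a composite of contexts $X_i\,\sigma^{i-1}\,[-]$ with $X_i\notin S_\sigma$, and does
not depend on $t_0$. Such a context contains no redex, so the next redex is always the one at the
head of the term in its hole. We begin with $K_0$ empty.

For $1\leq i\leq n$, unfolding $H_{i-1}$ and substituting its arguments puts
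$X_i\,\sigma^{i-1}\,(H_i\,\sigma^{i-1}\,\False\,t_{i-1})$ in the hole.
\begin{itemize}
\item If $\sigma_i=0$, then $X_i$ stays folded. We take
$K_i=K_{i-1}[X_i\,\sigma^{i-1}\,[-]]$ and $t_i=t_{i-1}$.
\item If $\sigma_i=1$, then $X_i$ is unfolded next. We take $K_i=K_{i-1}$ and
$t_i=H_i\,\sigma^{i-1}\,\False\,t_{i-1}$.
\end{itemize}
For $n<j\leq m$, we unfold $H_{j-1}$ and substitute its arguments. At most four further
$\beta$-steps select $H_j\,\sigma^j\,t_{j-1}$, so we take $K_j=K_{j-1}$ and $t_j=t_{j-1}$. Finally
$H_m\,\sigma^m\,t_m$ reduces to $\True\,\ca\,t_m$ and then to $\ca$.

Both terms of $I_C$ therefore have the normal form $K_m[\ca]$. Each $K_j$ and $t_j$ has size
$O(n^2)$, and at most three copies of $t_j$ exist at any time, so every term in the reduction has
size $O(m^2)$. There are $m+1$ stages of $O(m)$ steps each.
\end{proof}

\subsection{The price of omitting annotations}

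\begin{theorem}\label{thm:sat}
For every rational $c\geq1$, the following are equivalent.
\begin{enumerate}
\item There is a checker with overhead $c^N$.
\item There is a checker with overhead $c^N$ on instances of order at most two.
\item Satisfiability of circuits with $n$ inputs and size $m$ is decidable in time
$c^n\cdot m^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). By Lemma~\ref{lem:cheap}, there is a polynomial $q$ such that
the checker accepts $I_C$ within $c^n q(m)$ steps whenever $C$ is satisfiable. By
Lemma~\ref{lem:valid}, it never accepts $I_C$ when $C$ is unsatisfiable. Running it for that many
steps decides satisfiability, which gives (3).

Assume (3). Given $I$, an annotation $S$ and a bound $b$, one can decide in time polynomial in
$|I|+b$ whether $S$ succeeds with cost at most $b$: perform the two reductions, and stop if the
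budget is exceeded. By the Cook--Levin construction, we can build in polynomial time a circuit
$C_{I,b}$ that performs this test, and whose $N$ inputs describe $S$. Our checker tests $C_{I,b}$
for satisfiability for $b=1,2,4,\dots$, and accepts on the first success. In parallel, it computes
the fully unfolded normal forms of both terms and rejects if they differ. It is correct and always
halts. On a valid instance it accepts at a bound $b<2\opt(I)$, so its overhead is $c^N$.
\end{proof}

We recall two standard hypotheses~\cite{IP}. The exponential time hypothesis (ETH) says that for
some $c>1$, satisfiability of 3-CNF formulas in $n$ variables cannot be decided in time $c^n$ times
a polynomial. The strong exponential time hypothesis (SETH) implies the same for general CNF
formulas and every $c<2$. We also use the fact that deciding whether a circuit has a satisfying
assignment with exactly $k$ ones is complete for the parameterized class
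$\mathrm{W[P]}$~\cite{FG}.

\begin{corollary}\label{cor:sat}
The following hold, both for all instances and for instances of order at most two.
\begin{enumerate}
\item There is a checker with polynomial overhead if and only if $\mathrm{P}=\mathrm{NP}$.

\item There is a checker with overhead $2^N$. Under ETH there is some $c>1$ for which no checker
has overhead $c^N$, and under SETH this holds for every $c<2$.

\item Assume SETH, and let $\delta<1$. Let $A(I,h)$ be an algorithm that never accepts an invalid
instance $I$, whatever the hint $h$. Then it is not the case that every valid $I$ has a hint of at
most $\delta N$ bits with which $A$ accepts in time $(|I|+\opt(I))^{O(1)}$.

\item Let $\opt_k(I)$ be the least cost of a successful annotation with at most $k$ members. Then
$\mathrm{FPT}=\mathrm{W[P]}$ if and only if there are a computable function $f$ and an algorithm
with the following behavior. Given $(I,k)$, it never accepts if $I$ is invalid, and it accepts in
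time $f(k)\cdot(|I|+\opt_k(I))^{O(1)}$ if $\opt_k(I)$ exists.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) are instances of Theorem~\ref{thm:sat}. For (3), run $A$ on all such hints in
parallel, together with full normalization. This is a checker with overhead $c^N$ for any rational
$c$ with $\max(1,2^\delta)<c<2$, contradicting (2).

For (4), suppose the algorithm exists. Given a circuit $C$ and a number $k$, let $C'$ be $C$
conjoined with the test that exactly $k$ inputs are $1$. If $\sigma$ satisfies $C'$, then $S_\sigma$
has $k$ members, so $\opt_k(I_{C'})$ is polynomially bounded by Lemma~\ref{lem:cheap}. If $C'$ is
unsatisfiable, then $I_{C'}$ is invalid. Running the algorithm with a clock therefore decides the
$\mathrm{W[P]}$-complete problem. Conversely, if $\mathrm{FPT}=\mathrm{W[P]}$, we test each circuit
$C_{I,b}$ from the proof of Theorem~\ref{thm:sat} for satisfying assignments with $0,1,\dots,k$
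ones.
\end{proof}

Part (4) covers the common situation in which a proof unfolds only a few definitions from a large
library. The lower bounds also apply to tools that \emph{infer} cheap annotations, because a
proposed annotation can be verified by running it.

\begin{remark}\label{rem:bool}
If the theory has a Boolean type with its computation rules, we may take $B$ to be that type and
replace each application of a variable $w_i$ by a conditional. The two lemmas are unchanged. What
matters is thus that definitions can \emph{inspect} their arguments. In the next section they
cannot.
\end{remark}

\section{Guarded first-order definitions}\label{sec:first}

\subsection{First-order programs}

A \emph{program} $\Pi$ consists of finitely many symbols with arities, divided into
\emph{constructors} and \emph{defined symbols}. Each defined symbol $f$ has one equation
\[
f(x_1,\dots,x_k):=r_f,
\]
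where $r_f$ is a term whose variables are among the distinct parameters $x_1,\dots,x_k$. Recursion
is unrestricted. A step $s\to t$ replaces one subterm $f(\vec s\,)$ by $r_f[\vec s\,]$. We write
$\red$ for the reflexive and transitive closure of $\to$, and $\sim$ for the equivalence relation
that it generates. Free variables of terms under comparison are treated as constructors of arity
zero.

These rules are left-linear and do not overlap, so they are confluent~\cite{Ros}. Hence $s\sim t$
if and only if $s$ and $t$ have a common reduct. In that case we write $\mu(s,t)$ for the least size
of a common reduct, where the size $|u|$ of a term is its number of symbols.

\begin{definition}
A program is \emph{guarded} if each $f(x_1,\dots,x_k)$ reduces to a variable or to a term whose root
is a constructor. It is \emph{tidy} if no $r_f$ is a variable and every parameter of $f$ occurs in
$r_f$.
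\end{definition}

Every non-recursive program is guarded, since its terms have normal forms.

\subsection{Removing discarded arguments}

\begin{lemma}\label{lem:tidy}
From a guarded program $\Pi$ one can compute in polynomial time a tidy guarded program $\Pi'$ and a
polynomial-time translation of terms $t\mapsto t'$, such that
\begin{enumerate}
\item $|t'|\leq|t|$, and $s\red t$ implies $s'\red t'$;
\item $s'\sim t'$ implies $s\sim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We give two translations. Each is non-increasing in size and has the following properties:
\begin{enumerate}
\item[(a)] a step $s\to t$ translates to at most one step;
\item[(b)] every step from the translation of $s$ is the translation of a step from $s$;
\item[(c)] terms with the same translation are convertible.
\end{enumerate}
Property (a) gives (1). For (2), take a common reduct of the translations of $s$ and $t$, lift both
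reductions by (b), and apply (c) to the resulting terms.

\emph{Deleting arguments.} A \emph{position} is a pair $(f,i)$ with $f$ defined and $i$ at most its
arity. Let $E_0=\emptyset$. Let $E_{j+1}$ contain $(f,i)$ if every occurrence of $x_i$ in $r_f$ lies
within an argument whose position is in $E_j$. These sets increase, and they reach a limit $E$
after at most as many rounds as there are positions.

Let $t^\circ$ be $t$ with all arguments at positions in $E$ deleted. Since $E$ is a fixed point,
$x_i$ occurs in $r_f^\circ$ exactly when $(f,i)\notin E$. The bodies $r_f^\circ$ therefore define a
program $\Pi^\circ$, with reduced arities, in which every parameter occurs. We have
$(r_f[\vec s\,])^\circ=r_f^\circ[\vec s^{\,\circ}]$. So a step inside a deleted argument
disappears, and the other steps from $s$ correspond to the steps from $s^\circ$. This proves (a)
and (b).

For (c), fix a variable $d$. We show by induction on $j$ that an argument at a position in $E_j$
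can be changed arbitrarily without changing the $\sim$-class. Let $(f,i)\in E_{j+1}$. Obtain $r$
from $r_f$ by replacing each outermost argument at a position in $E_j$ by $d$. By the induction
hypothesis $f(\vec s\,)\sim r_f[\vec s\,]\sim r[\vec s\,]$, and $x_i$ does not occur in $r$, as
required. Two terms with the same translation are now both convertible to the term that has $d$ in
every deleted place.

\emph{Deleting identities.} Let $J$ be the least set of unary defined symbols of $\Pi^\circ$ that
contains $f$ whenever $r_f^\circ=g_1(\cdots g_l(x)\cdots)$ with $l\geq0$ and all $g_i\in J$. It is
computable by iteration, and by induction $f(x)\red x$ for each $f\in J$.

Let $t^\flat$ be $t$ with every symbol of $J$ erased, keeping its argument. Let $\Pi'$ consist of
the remaining symbols, with bodies $(r_f^\circ)^\flat$. Unfolding a symbol of $J$ does not change
the translation, and the other steps from $s$ correspond to the steps from $s^\flat$. This proves
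(a) and (b). Property (c) holds because $t\red t^\flat$ in $\Pi^\circ$.

Put $t'=(t^\circ)^\flat$. Every parameter still occurs in its body. If a body $(r_f^\circ)^\flat$
were a variable, then $f$ would be unary and $r_f^\circ$ would consist of symbols of $J$, so $f$
would belong to $J$. Thus $\Pi'$ is tidy. It is guarded by (1), because the translation fixes
variables and preserves constructors at the root.
\end{proof}

\subsection{Every remaining choice is forced}

Fix a tidy guarded program. If the root of $s$ is a defined symbol $f$, write $s^{\downarrow}$ for
the result of unfolding that root. The root of $s^{\downarrow}$ is the root of $r_f$, whatever the
arguments are. By guardedness, repeated unfolding at the root reaches a constructor. The number of
steps required depends only on $f$, and we call it the \emph{height} of $f$. It is at most the
number of defined symbols. Constructors have height zero, and the height of a term is that of its
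root.

\begin{lemma}\label{lem:root}
Suppose $s\red u$. Exactly one of the following holds.
\begin{enumerate}
\item The terms $s$ and $u$ have the same root, and the arguments of $u$ are reducts of those of
$s$.
\item The root of $s$ is defined, $u$ has smaller height than $s$, and $s^{\downarrow}\red u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the reduction has no step at the root, then (1) holds. Otherwise it has the form
$f(\vec s\,)\red f(\vec v\,)\to r_f[\vec v\,]\red u$ with each $s_i\red v_i$, and then
$r_f[\vec s\,]\red r_f[\vec v\,]$. Steps at the root lower the height and other steps preserve it,
so (2) holds. The two cases are distinguished by the height of $u$.
\end{proof}

\begin{lemma}\label{lem:forced}
Suppose that $s$ and $t$ have different roots, that the height of $s$ is at least that of $t$, and
that $u$ is a common reduct. Then the root of $s$ is defined, and $s^{\downarrow}\red u$.
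\end{lemma}

\begin{proof}
By Lemma~\ref{lem:root} for $t$, either $u$ has the root of $t$, or it has smaller height than $t$.
In neither case does it have the root of $s$. Now apply Lemma~\ref{lem:root} to $s$.
\end{proof}

The next lemma shows that when the roots agree, nothing is lost by comparing arguments.

\begin{lemma}\label{lem:cancel}
Let $r$ be a term whose variables are exactly $x_1,\dots,x_k$, and let $u$ be a common reduct of
$r[\vec s\,]$ and $r[\vec t\,]$. Then each pair $s_i,t_i$ has a common reduct $u_i$, with
$\sum_i|u_i|\leq|u|$. The inequality is strict if $r$ is not a variable.
\end{lemma}

\begin{proof}
We use lexicographic induction on $|u|$ and the height of $r$. If $r$ is a variable, take $u$
itself. Otherwise write $r=g(r_1,\dots,r_l)$.

Suppose $u=g(v_1,\dots,v_l)$. By Lemma~\ref{lem:root}, each $v_j$ is a common reduct of
$r_j[\vec s\,]$ and $r_j[\vec t\,]$. The induction hypothesis gives common reducts for the variables
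of $r_j$, of total size at most $|v_j|$. Each $x_i$ occurs in some $r_j$, and we take $u_i$ from one
such $j$. Then $\sum_i|u_i|\leq\sum_j|v_j|<|u|$.

Suppose instead that the root of $u$ is not $g$. By Lemma~\ref{lem:root}, $g$ is defined and $u$ is
a common reduct of $r^{\downarrow}[\vec s\,]$ and $r^{\downarrow}[\vec t\,]$. Since the program is
tidy, $r^{\downarrow}$ is not a variable and has the same variables as $r$. It has smaller height,
so the induction hypothesis applies.
\end{proof}

\subsection{The checker}

\begin{theorem}\label{thm:optimal}
There is an algorithm that, given a guarded program $\Pi$ and terms $s$ and $t$, accepts if and only
if $s\sim t$. When it accepts, it does so in time polynomial in $|\Pi|+|s|+|t|+\mu(s,t)$.
\end{theorem}

\begin{proof}
First apply Lemma~\ref{lem:tidy}, which preserves and reflects $\sim$ and does not increase $\mu$.
Then run the following procedure $\mathsf{conv}(s,t)$.
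\begin{enumerate}
\item While the roots of $s$ and $t$ differ, proceed as follows. If both are constructors, reject.
Otherwise unfold the root of the term of greater height, choosing either in case of a tie.
\item Now $s=g(s_1,\dots,s_k)$ and $t=g(t_1,\dots,t_k)$. Call $\mathsf{conv}(s_i,t_i)$ for each $i$,
and accept if all of these calls accept.
\end{enumerate}
An accepting run is a derivation of $s\sim t$.

Conversely, let $u$ be a common reduct of $s$ and $t$. We show by induction on $|u|$ that the
procedure accepts after at most $|u|$ calls in all. By Lemma~\ref{lem:forced}, the loop never
rejects, and $u$ remains a common reduct throughout it. Each iteration lowers the sum of the two
heights, so there are at most $2D$ iterations, where $D$ is the number of defined symbols.
Lemma~\ref{lem:cancel} with $r=g(x_1,\dots,x_k)$ then gives common reducts $u_i$ of $s_i$ and $t_i$
with $\sum_i|u_i|<|u|$. The total number of calls is at most $1+\sum_i|u_i|\leq|u|$.

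Represent terms by pointers, so that unfolding $f$ allocates at most $|r_f|$ nodes and copies no
arguments. There are at most $2D\cdot\mu(s,t)$ unfoldings, which gives the time bound.
\end{proof}

\begin{corollary}\label{cor:first}
There is a checker with polynomial overhead on instances of order at most one.
\end{corollary}

\begin{proof}
In such an instance, every argument of a declared name has type $o$. After $\eta$-expanding the
bodies, the signature is thus a non-recursive program, and the two terms $s,t$ are first-order
terms. If $S$ succeeds, their common $S$-normal form is a common reduct, whose size is at most the
cost of $S$. Hence $\mu(s,t)\leq\opt(I)$. Run the algorithm of Theorem~\ref{thm:optimal}, with full
normalization in parallel to reject invalid instances.
\end{proof}

Unless $\mathrm{P}=\mathrm{NP}$, order two is therefore exactly the order at which annotations begin
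to give a superpolynomial speedup.

\section{Unguarded first-order definitions}\label{sec:unguarded}

\subsection{Disjunction of equations}

Consider a program with a binary constructor $\pr$ and the definition $\sw(x,y):=\sw(y,x)$. Given
two pairs of terms, define their \emph{disjunction} to be the pair
\[
(s,t)\vee(s',t') \;=\; \Bigl(\;\sw\bigl(\pr(s,s'),\,\pr(t,t')\bigr)\;,\;\;
                               \sw\bigl(\pr(s,t'),\,\pr(t,s')\bigr)\;\Bigr).
\]
Longer disjunctions associate to the right.

\begin{lemma}\label{lem:or}
Let $(L,R)=(s_0,t_0)\vee\dots\vee(s_n,t_n)$ with $n\geq1$.
\begin{enumerate}
\item If $s_i\sim t_i$ for some $i$, then $L\sim R$.
\item Every common reduct of $L$ and $R$ has a proper subterm that is a common reduct of $s_i$ and
$t_i$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction it suffices to treat $(L,R)=(s,t)\vee(s',t')$. If $s'\sim t'$, then the arguments of
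$L$ and $R$ are convertible in order. If $s\sim t$, they are convertible in order after unfolding
the root of $L$ once. This proves (1).

A step from a term with root $\sw$ either exchanges its arguments or reduces one of them. So a
common reduct of $L$ and $R$ has the form $\sw(u_1,u_2)$, where $u_1$ is a reduct of an argument of
$L$ and also of an argument of $R$. Write $u_1=\pr(v,v')$. If both are first arguments, or both are
second arguments, then $v'$ is a common reduct of $s'$ and $t'$. In the other two cases, $v$ is a
common reduct of $s$ and $t$.
\end{proof}

\subsection{Undecidability}

Given pairs of words $(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)$ over a finite alphabet, call a
pair of words $(\xi,\eta)$ \emph{completable} if
\[
\xi\,\alpha_{i_1}\cdots\alpha_{i_m}=\eta\,\beta_{i_1}\cdots\beta_{i_m}
\]
for some $m\geq0$ and some indices $i_1,\dots,i_m$. There is a fixed list for which the set of
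completable pairs is $\Sigma^0_1$-complete. This is the standard reduction to the modified Post
correspondence problem~\cite[\S8.5]{HU}, applied to a universal machine: only the initial pair
depends on the input of the machine.

\begin{theorem}\label{thm:undecidable}
There is a program with three defined symbols, each of arity two, whose relation $\sim$ on closed
terms is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
Fix a list as above. The constructors are $\pr$, a constant $\ce$, and a unary symbol for each
letter. For a term $t$ and a word $\alpha=c_1\cdots c_k$, write $t\cdot\alpha$ for
$c_k(\cdots c_1(t)\cdots)$, and put $\code{\xi}=\ce\cdot\xi$. The defined symbols are $\sw$, $P$ and
$Q$. The bodies of $P(x,y)$ and $Q(x,y)$ are the left and right components of
\[
(x,y)\;\vee\;\bigvee_{i=1}^{n}\bigl(P(x\cdot\alpha_i,\,y\cdot\beta_i),\;
                                     Q(x\cdot\alpha_i,\,y\cdot\beta_i)\bigr).
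\]
Write $P_{\xi,\eta}$ for $P(\code{\xi},\code{\eta})$, and likewise $Q_{\xi,\eta}$. We claim that
$P_{\xi,\eta}\sim Q_{\xi,\eta}$ if and only if $(\xi,\eta)$ is completable.

Suppose that $(\xi,\eta)$ is completed by $m$ indices, and use induction on $m$. If $m=0$, then
$\code{\xi}=\code{\eta}$. If $m>0$ and the first index is $i$, then
$P_{\xi\alpha_i,\eta\beta_i}\sim Q_{\xi\alpha_i,\eta\beta_i}$ by the induction hypothesis. In both
cases we unfold $P$ and $Q$ once and apply Lemma~\ref{lem:or}(1).

Conversely, let $u$ be a common reduct of $P_{\xi,\eta}$ and $Q_{\xi,\eta}$, and use induction on
$|u|$. Codes of words are irreducible, so the only step from either term is at its root, and all
later reducts have root $\sw$. Since $P\neq Q$, the term $u$ is a common reduct of the two unfolded
bodies. By Lemma~\ref{lem:or}(2), there are two possibilities for some proper subterm of $u$. It may
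be a common reduct of $\code{\xi}$ and $\code{\eta}$, and then $\xi=\eta$. Or it may be a common
reduct of $P_{\xi\alpha_i,\eta\beta_i}$ and $Q_{\xi\alpha_i,\eta\beta_i}$ for some $i$, and then
$(\xi\alpha_i,\eta\beta_i)$ is completable by the induction hypothesis. Either way $(\xi,\eta)$ is
completable.

Thus $\sim$ is $\Sigma^0_1$-hard, and it is computably enumerable by definition.
\end{proof}

In particular, no computable function of the size of a true equation bounds the number of
unfoldings needed to prove it.

\begin{remark}
We obtain the same relation $\sim$ if we regard $\sw$ as a constructor subject to commutativity, and
then $P$ and $Q$ are guarded. Hence equality by unfolding is undecidable for guarded first-order
definitions in the presence of a single commutative constructor.
\end{remark}

\begin{remark}\label{rem:adian}
Let $U$ be a word in the letters $a$ and $b$. Take a unary constructor $b$ and the guarded definition
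$a(x):=b(U(a(x)))$. Two words, applied to a variable, are then convertible exactly when they are
equal in the monoid $\langle a,b\mid a=bUa\rangle$. The word problem for these monoids is one of the
cases left open by the classical work on one-relation monoids~\cite{NB}. So turning
Theorem~\ref{thm:optimal} into a decision procedure, even for a single unary definition, would
solve that problem.
\end{remark}

\section{Related work}\label{sec:related}

\subsection{Unfolding in proof assistants}

Our annotations are the top-level \texttt{unfolds} declarations of Gratzer et al.~\cite{GSACB}, who
justify them by elaboration and normalization and leave performance aside. They regard their
mechanism and Kov\'acs's glued evaluation~\cite{Kov} as complementary. Theorem~\ref{thm:sat}
supports this view: unless $\mathrm{P}=\mathrm{NP}$, no evaluation technique recovers the speedups
that annotations can give.

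The closest algorithmic work is that of Courant and Leroy~\cite{CL}. They bound the running time of
their concurrent checker by an exponential in the size of the smallest convertibility proof, and so
they also measure a checker against the easiest solution of each instance. We use a different cost
measure, and we prove lower bounds for all checkers. Coquand's checker Unit~\cite{Coq} reports which
definitions each declaration has opened. Corollary~\ref{cor:sat} limits how close to optimal any
such report can be guaranteed to be.

The comparison loop in Theorem~\ref{thm:optimal} is not new. Unfolding the higher of two heads is
the heuristic of Lean's kernel~\cite{Car}, and on strings the loop is essentially Adian's algorithm
(see~\cite{NB}). Our contribution is the proof that it becomes optimal, up to a polynomial, once
discarded arguments and identities have been removed.

\subsection{Automatability and compression}

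Automatability was introduced by Bonet, Pitassi and Raz~\cite{BPR}. Alekhnovich and
Razborov~\cite{AR} related the automatability of resolution to $\mathrm{W[P]}$, and Atserias and
M\"uller~\cite{AM} proved it $\mathrm{NP}$-hard. Our reduction is far simpler than theirs. It needs
no lower bound on proof size, because the truth of an equation can itself express satisfiability.

Non-recursive first-order programs are also studied as straight-line tree grammars. Their equality
problem is in polynomial time when no parameter is duplicated, and in $\mathrm{PSPACE}$ in
general~\cite{BLM}. Theorem~\ref{thm:optimal} does not improve these worst-case bounds, since $\mu$
can be very large.

\subsection{Recursive definitions}

There are two natural equalities on recursive definitions. The first compares their infinite
unfoldings. At first order it is decidable, by Courcelle's reduction to deterministic pushdown
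automata~\cite{Cou} and S\'enizergues's theorem~\cite{Sen}. Xiao and Sun~\cite{XS} have recently
shown that it is undecidable at order four.

The second equality, which we study here, allows only finitely many unfoldings. It is decidable for
recursion without parameters~\cite{Sta04,EGKO}. The closest result to
Theorem~\ref{thm:undecidable} is Statman's theorem that it is undecidable in the $\lambda Y$-calculus,
which has recursion at all simple types~\cite{Sta04}. He encodes register machines. We do not know
whether his encoding can be confined to first order, and what we add is the explicit bound on order
and arity. The use of an unordered pair to express a disjunction of equivalences is a known device.
It appears in work on graph isomorphism~\cite{JKMT}, on bisimilarity under the name of Defender's
forcing~\cite{JS}, and on compressed unordered trees~\cite{LMP}.

\section{Conclusions and future work}

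A kernel can choose unfoldings almost optimally as long as definitions are guarded and merely pass
their arguments around. Once definitions can inspect their arguments, matching the best annotation
is as hard as circuit satisfiability, so the annotations of controlled unfolding carry information
that a kernel cannot be expected to reconstruct. Once recursion is unguarded, every sound and
terminating checker is incomplete, already at first order.

Two questions remain. The first is whether equality of guarded first-order definitions is decidable.
By Lemmas~\ref{lem:forced} and~\ref{lem:cancel}, a proof in that setting never has to choose between
alternatives, so the method of Section~\ref{sec:unguarded} does not apply. The second is whether
Theorem~\ref{thm:optimal} still holds when common reducts are measured with maximal sharing of
subterms. The lower bounds of Section~\ref{sec:second} hold for that measure as they stand.

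\end{document}
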